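\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{subsection}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{fact}[equation]{Fact}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{examples}[equation]{Examples}

\newcommand{\Q}{\mathbb Q}
\newcommand{\bU}{\mathbb U}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\G}{\mathcal G}
\newcommand{\bF}{\mathbf F}
\newcommand{\bd}{\bar\delta}
\newcommand{\bp}{\bar\partial}
\newcommand{\RCF}{\mathrm{RCF}}
\newcommand{\ACVF}{\mathrm{ACVF}}
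\newcommand{\RCVF}{\mathrm{RCVF}}
\newcommand{\PCF}{p\mathrm{CF}}
\newcommand{\CODF}{\mathrm{CODF}}

\title[A short proof of the open core theorem]{A short proof of the open core theorem for topological fields with a generic derivation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be an open $\cL$-theory of topological fields and $T_\delta^*$ its expansion by a generic derivation. We give a short proof, directly from the axioms, of the theorem of Cubides Kovacsics and Point that $T_\delta^*$ has $\cL$-open core. A primitive element argument shows that the generic derivation approximates every other derivation. It follows that the closure of a definable set is invariant under automorphisms of the $\cL$-reduct. No cell decomposition, dimension theory, implicit function theorem or prior quantifier elimination for $T_\delta^*$ is needed. We also recover the transfer of elimination of imaginaries.
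\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A derivation on a topological field is generic, roughly speaking, if differential equations have solutions near all regular solutions of the underlying algebraic equations. The first example is M. Singer's theory $\CODF$ of closed ordered differential fields \cite{Singer}. It was generalized to large fields by M. Tressl \cite{Tressl} and to topological fields by N. Guzy and F. Point \cite{GP}. Although such a derivation is very far from continuous, it defines no new open sets. This was shown for $\CODF$ by F. Point \cite{Point}, and then by P. Cubides Kovacsics and F. Point \cite{CP} for all open theories of topological fields, a class which contains real closed fields and henselian valued fields of characteristic 0.

In this article we give a much shorter proof of the latter theorem, in its full generality. Apart from basic field theory, it uses only saturated models and the continuity of rational functions.

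\section*{Main results}

Informally, an $\cL$-theory $T$ of topological fields is \emph{open} if every definable set is a finite union of intersections of a Zariski closed set with an open set. The language may have several sorts. The theory $T_\delta^*$, in the language $\cL_\delta=\cL\cup\{\delta\}$, says that $\delta$ is a derivation satisfying a scheme (DL) about differential polynomials in \emph{one} variable. Precise definitions are in Section \ref{sec:setting}.

\begin{theorem*}[Later Theorem \ref{thm:opencore} and Corollary \ref{cor:examples}]
Let $T$ be an open $\cL$-theory of topological fields. In any model of $T_\delta^*$, the closure of an $\cL_\delta$-definable set is $\cL$-definable. Hence $T_\delta^*$ has $\cL$-open core: its definable open sets are $\cL$-definable. This applies to $\RCF$, $\ACVF_{0,p}$, $\RCVF$, $\PCF$ and the theory of any henselian valued field of characteristic 0.
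\end{theorem*}

The proof also controls the parameters, and it covers families indexed by auxiliary sorts. This gives a brief proof of the principal application made in \cite{CP}.

\begin{theorem*}[Later Theorem \ref{thm:EI}]
If an open $\cL$-theory $T$ of topological fields eliminates imaginaries after adding a collection $\G$ of sorts of $\cL^{\mathrm{eq}}$, then so does $T_\delta^*$.
\end{theorem*}

The proof of the open core theorem in \cite{CP} is an induction on the number of variables. At each step, a small perturbation of a point has to be lifted along a projection. This is achieved through dimension theory, generic continuity of definable correspondences and a cell decomposition theorem, combined with relative quantifier elimination for $T_\delta^*$ and normal forms for differential systems.

We treat all variables at once. A primitive element expresses the given tuple and its derivatives as rational functions of the derivatives of a single element, so there is nothing to lift. This shows that $\delta$ approximates any other derivation $\partial$ (Proposition \ref{prop:approx}). We then take $\partial=\sigma\delta\sigma^{-1}$, for $\sigma$ an $\cL$-automorphism, and find that $\sigma$ can be perturbed so as to commute with $\delta$ on a given tuple (Lemma \ref{lem:perturb}). This one lemma yields both the description of $\cL_\delta$-types and the open core, each in a few lines.

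There are other approaches to the open core. For o-minimal theories, A. Fornasiero and E. Kaplan \cite[Proposition 5.12]{FK} use a criterion of G. Boxall and P. Hieronymi \cite{BH}; see also \cite[Theorem B.8]{FKM}. A. Fornasiero and G. Terzo \cite{FT2} treat algebraically bounded theories with a suitable topology. Their work builds on the model completion and quantifier elimination of \cite{FT1} and on an extension theorem for algebraically independent types. These results allow several derivations, which ours does not. On the other hand, we need no independence relation and no earlier result on the model theory of generic derivations.

The ingredients of our proof have precedents, and our contribution is to see that together they suffice. The primitive element computation is the classical one of E. Kolchin \cite[\S II.8]{Kolchin}. Truncating a derivation and then taking a primitive element is how O. Le\'on S\'anchez and M. Tressl obtain one-variable axioms for differentially large fields \cite[Corollary 2.3 and Theorem 2.8]{LST}; Proposition \ref{prop:approx} is a topological version of their argument. For henselian valued fields, G. Ng \cite[Section 4]{Ng} proves a closely related approximation result, using a primitive element and the implicit function theorem. Conjugating a derivation by an $\cL$-automorphism appears in the extension theorem of \cite{FT2}. Deducing the open core from the density of an $\cL_\delta$-type in its $\cL$-type is an idea of \cite{BH}.

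\medskip

Section \ref{sec:setting} fixes the setting and Section \ref{sec:approx} contains the approximation result. The open core theorem is proved in Sections \ref{sec:perturb} and \ref{sec:opencore}. Section \ref{sec:EI}, on imaginaries, is an application and plays no part in that proof.

\section{Open theories and generic derivations}\label{sec:setting}

\subsection{Preliminaries}

Let $\cL$ be a possibly multi-sorted language with a distinguished sort $\bF$, which carries the language of fields and a set $\Omega$ of constant symbols. The other sorts are called \emph{auxiliary}. Let $T$ be a complete $\cL$-theory in whose models $\bF$ is a field of characteristic 0. We assume that the instances of some $\cL$-formula $\chi(x,w)$ form a basis of neighbourhoods of 0 for a non-discrete Hausdorff field topology on $\bF$.

We give auxiliary sorts the discrete topology, and products of sorts the product topology. Thus $\cL$-automorphisms are homeomorphisms. In any expansion of a model of $T$, the closure $\overline X$ of a definable set $X$ is definable, by a formula which also defines the closure in elementary extensions. Unless they are specified, definable sets may use any parameters.

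For a derivation $\partial$ and a tuple $a$ we write $\bp^m(a)=(a,\partial(a),\ldots,\partial^m(a))$. If $P$ is a polynomial, $P^\partial$ is obtained by applying $\partial$ to its coefficients. We will use the following standard fact.

\begin{fact}[{see \cite[\S IV.7]{Jacobson}}]\label{fact:extend}
Let $E_0\subseteq E$ be fields of characteristic 0. Every derivation $E_0\to E$ extends to a derivation $E\to E$, whose values on a transcendence basis of $E$ over $E_0$ may be chosen freely.
\end{fact}

\subsection{Open theories}

\begin{definition}[{\cite[Section 1.2]{CP}}]
The theory $T$ is an \emph{open $\cL$-theory of topological fields} if the following holds.
\begin{enumerate}[label=$(\mathbf A)$, leftmargin=*]
\item\label{condA} Every $\cL$-formula $\varphi(x,z)$, with $x$ in the field sort and $z$ in auxiliary sorts, is equivalent modulo $T$ to a finite disjunction of formulas
\[
P_1(x)=\cdots=P_k(x)=0\ \wedge\ \theta(x,z),
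\]
where $k\geqslant 0$, each $P_j$ is in $\Q(\Omega)[x]$, and the $\cL$-formula $\theta$ defines an open set in every model of $T$.
\end{enumerate}
\end{definition}

\begin{remark}
The formulation in \cite{CP} involves additional formulas in $z$ alone. These define clopen sets, so they can be absorbed into the formulas $\theta$. Two syntactic conditions on $\cL$-terms are also imposed there, which we will not need.
\end{remark}

\begin{examples}\label{examples}
The theories $\RCF$, $\ACVF_{0,p}$, $\RCVF$ and $\PCF$ of real closed, algebraically closed valued, real closed valued and $p$-adically closed fields are open. So is the theory of any henselian non-trivially valued field of characteristic 0. Indeed, by quantifier elimination (relative to the leading term sorts in the last case \cite{Flenner}), every formula is a condition on the signs, power residues or leading terms of finitely many polynomials. Once we prescribe which of these polynomials vanish, what remains is an open condition.
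\end{examples}

\subsection{The theory $T_\delta^*$}

From now on $T$ is an open $\cL$-theory of topological fields.

\begin{definition}[{\cite[Section 2.2]{CP}}]
The $\cL_\delta$-theory $T_\delta^*$ extends $T$ by saying that $\delta$ is a derivation of the field sort $K$, that it vanishes on $\Omega$, and that the following scheme holds.
\begin{enumerate}[label=(DL), leftmargin=*]
\item Let $r\geqslant 1$ and $P\in K[y_0,\ldots,y_r]$. Let $\bar c\in K^{r+1}$ be a zero of $P$ at which the partial derivative of $P$ with respect to $y_r$ does not vanish. Then every neighbourhood of $\bar c$ contains a zero of $P$ of the form $\bd^r(d)$ with $d\in K$.
\end{enumerate}
\end{definition}

We work in a model $\bU$ of $T_\delta^*$ such that both $\bU$ and its $\cL$-reduct are $\kappa$-saturated and strongly $\kappa$-homogeneous, where $\kappa>|\cL|+\aleph_0$ is large. \emph{Small} means of cardinality less than $\kappa$. Every model of $T_\delta^*$ is a small elementary substructure of such a $\bU$: take a special model of suitable cardinality, and recall that reducts of special models are special \cite[Section 10.4]{Hodges}. We write $K$ for the field sort of $\bU$. Compactness will be used in the following familiar form.

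\begin{lemma}\label{lem:compact}
Let $X$ be an $\cL_\delta$-definable set and $\cB$ be a small Boolean algebra of $\cL_\delta$-definable sets in the same variables. If any two points lying in the same members of $\cB$ are both in $X$ or both outside $X$, then $X\in\cB$.
\end{lemma}

\begin{proof}
For $a\in X$, the intersection of the members of $\cB$ containing $a$ is a subset of $X$. By saturation, so is one of these members. Thus $X$ is a union of members of $\cB$, and by saturation a finite union.
\end{proof}

\section{Approximation of derivations}\label{sec:approx}

\subsection{Differentially independent elements}

\begin{lemma}\label{lem:indep}
For every small subfield $E\subseteq K$ and every $n$, there is $u\in K^n$ such that the elements $\delta^j(u_i)$, for $1\leqslant i\leqslant n$ and $j\geqslant 0$, are algebraically independent over $E$.
\end{lemma}

\begin{proof}
Applying (DL) to the polynomial $y_{r+1}$ shows that $\bd^r(K)$ is dense in $K^{r+1}$. Hence $\bd^r(K^n)$ is dense in $K^{n(r+1)}$, and so it meets the non-empty open set on which finitely many given non-zero polynomials do not vanish. Conclude by saturation.
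\end{proof}

\subsection{The approximation property}

The next statement is the core of the article. It does not use condition \ref{condA}.

\begin{proposition}\label{prop:approx}
Let $F$ be a small differential subfield of $(K,\delta)$ and $\partial$ be a derivation of $K$ which agrees with $\delta$ on $F$. Let $a\in K^n$ and $m\geqslant 1$. Let $Z\subseteq K^{n(m+1)}$ be the zero set of some polynomials over $F$, and let $O\subseteq K^{n(m+1)}$ be any open set. If $\bp^m(a)\in Z\cap O$, then $\bd^m(b)\in Z\cap O$ for some $b\in K^n$.
\end{proposition}

\begin{proof}
\emph{Step 1: truncating $\partial$.} Let $E\coloneqq F(\bp^m(a))$. The restriction of $\partial$ to $F(\bp^{m-1}(a))$ takes values in $E$, so by Fact \ref{fact:extend} it extends to a derivation $E\to E$. From now on $\partial$ denotes this derivation. The change affects neither $\partial|_F$ nor the tuple $\bp^m(a)$.

Take $u$ as in Lemma \ref{lem:indep}, and let $F'$ and $E'$ be obtained from $F$ and $E$ by adjoining all the $\delta^j(u_i)$. Extend $\partial$ to $E'$ by $\partial(\delta^j(u_i))=\delta^{j+1}(u_i)$. Then $\partial=\delta$ on $F'$, and $E'$ has finite transcendence degree over $F'$.

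\medskip

\emph{Step 2: a primitive element.} Set $c\coloneqq u_1a_1+\cdots+u_na_n$ and
\begin{equation}\label{eq:leibniz}
c_j\coloneqq\partial^j(c)=\sum_{i=1}^n\sum_{k=0}^j\binom jk\,\delta^k(u_i)\,\partial^{j-k}(a_i).
\end{equation}
Let $r$ be least such that $\bar c=(c_0,\ldots,c_r)$ is algebraically dependent over $F'$. By Gauss's lemma, the ideal of $\bar c$ in $F'[y_0,\ldots,y_r]$ is generated by one polynomial $P$, which involves $y_r$. Write $P_j$ for the partial derivative of $P$ with respect to $y_j$, and put $S\coloneqq P_r$. As $S$ is non-zero and of lower degree than $P$ in $y_r$, we have $S(\bar c)\neq0$. Consider the ring
\[
R\coloneqq F'[\bar c,\,S(\bar c)^{-1}].
\]

View $E'$ as a field of rational functions over $E$ in the $\delta^j(u_i)$, and let $D_i$ be differentiation with respect to $\delta^r(u_i)$. It maps $F'$ into $F'$. By \eqref{eq:leibniz}, $D_i(c_j)=0$ for $j<r$ and $D_i(c_r)=a_i$. Applying $D_i$ to $P(\bar c)=0$ therefore gives
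\[
P^{D_i}(\bar c)+S(\bar c)\,a_i=0,
\]
so each $a_i$ lies in $R$. Applying $\partial$ instead gives
\begin{equation}\label{eq:next}
Q(\bar c)+S(\bar c)\,\partial(c_r)=0,\qquad\text{where }Q\coloneqq P^\delta+\sum_{j<r}y_{j+1}P_j,
\end{equation}
so $R$ is closed under $\partial$. Consequently $\bp^m(a)=g(\bar c)$ for some tuple $g$ of rational functions in $F'[y_0,\ldots,y_r,S^{-1}]$.

\medskip

\emph{Step 3: specializing.} The set $W\coloneqq\{y\in K^{r+1}: S(y)\neq0\text{ and }g(y)\in O\}$ is an open neighbourhood of $\bar c$. By (DL), it contains a zero of $P$ of the form $\bar d=\bd^r(d)$ (if $r=0$, take $d=c$). Since $P$ generates the ideal of $\bar c$ and $S(\bar d)\neq0$, there is an $F'$-algebra homomorphism $h\colon R\to K$ with $h(\bar c)=\bar d$.

The maps $h\circ\partial$ and $\delta\circ h$ agree on $F'$ and on $c_0,\ldots,c_{r-1}$. They agree on $c_r$ by \eqref{eq:next}, because applying $\delta$ to $P(\bar d)=0$ gives $Q(\bar d)+S(\bar d)\,\delta^{r+1}(d)=0$. By the rules for sums, products and inverses, they agree on $R$. Hence $b\coloneqq h(a)$ satisfies
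\[
\bd^m(b)=h(\bp^m(a))=g(\bar d).
\]
This tuple lies in $Z$ because $h$ is the identity on $F$, and in $O$ because $\bar d\in W$.
\end{proof}

\section{Open core and imaginaries}

\subsection{Perturbing automorphisms}\label{sec:perturb}

\begin{definition}
An $\cL$-automorphism $\sigma$ of $\bU$ \emph{respects $\delta$ on} a set $A\subseteq\bU$ if $\sigma(\delta^j(a))=\delta^j(\sigma(a))$ for all $a\in A\cap K$ and $j\geqslant0$.
\end{definition}

The elements of $K$ at which $\sigma\delta$ and $\delta\sigma$ agree form a subfield containing $\Omega$. So if $\sigma$ respects $\delta$ on $A$, it also does on the differential field generated by $\Omega\cup(A\cap K)$. Where convenient, we identify a tuple with its set of coordinates.

\begin{lemma}\label{lem:perturb}
Let $\sigma$ be an $\cL$-automorphism of $\bU$ which respects $\delta$ on a small set $A$. Let $a$ be a finite tuple from $\bU$ and $U$ be a neighbourhood of $\sigma(a)$. Then there is an $\cL$-automorphism $\tau$ which agrees with $\sigma$ on $A$, respects $\delta$ on $A\cup a$, and satisfies $\tau(a)\in U$.
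\end{lemma}

\begin{proof}
Moving the auxiliary coordinates of $a$ into $A$, we may assume $a\in K^n$. Enlarging $A$ and shrinking $U$, we may assume that $F\coloneqq A\cap K$ is a differential field containing $\Omega$ and that $U$ is definable. The derivation $\partial\coloneqq\sigma\delta\sigma^{-1}$ agrees with $\delta$ on the differential field $\sigma(F)$, and $\sigma(\bd^m(a))=\bp^m(\sigma(a))$ for all $m$.

Let $m\geqslant 1$ and let $Y$ be an $\cL(\sigma(A))$-definable set containing $\bp^m(\sigma(a))$. By condition \ref{condA}, this tuple lies in a set $Z\cap O\subseteq Y$, with $Z$ the zero set of some polynomials over $\sigma(F)$ and $O$ open. Shrink $O$ so that its projection to the first $n$ coordinates lies in $U$. Proposition \ref{prop:approx} then gives $b\in U$ with $\bd^m(b)\in Y$.

Any finitely many such conditions on $b$ can be merged into one. So by saturation there is $b\in U$ such that $(\sigma(\delta^j(a)))_{j\geqslant0}$ and $(\delta^j(b))_{j\geqslant0}$ have the same $\cL$-type over $\sigma(A)$. Let $\rho$ be an $\cL$-automorphism fixing $\sigma(A)$ pointwise and sending the first sequence to the second. Then $\tau\coloneqq\rho\sigma$ is as required.
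\end{proof}

\begin{proposition}\label{prop:types}
If an $\cL$-automorphism $\sigma$ respects $\delta$ on a finite tuple $a$, then $a$ and $\sigma(a)$ satisfy the same $\cL_\delta$-formulas.
\end{proposition}

\begin{proof}
After unnesting terms, every $\cL_\delta$-formula is built from $\cL$-formulas and formulas $\delta(x)=y$ by connectives and existential quantifiers. We argue by induction on this construction, for all $\sigma$ and $a$ at once. Only the quantifier step is not immediate. Suppose $\psi(a,c)$ holds. Lemma \ref{lem:perturb} gives $\tau$ which respects $\delta$ on $(a,c)$ and satisfies $\tau(a)=\sigma(a)$. By induction, $\psi(\sigma(a),\tau(c))$ holds. Thus $\exists y\,\psi(a,y)$ implies $\exists y\,\psi(\sigma(a),y)$. The converse follows in the same way, since $\sigma^{-1}$ respects $\delta$ on $\sigma(a)$.
\end{proof}

\subsection{Open core}\label{sec:opencore}

\begin{theorem}\label{thm:opencore}
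Let $T$ be an open $\cL$-theory of topological fields and $\cM$ be a model of $T_\delta^*$. Let $A\subseteq\cM$ be a set whose elements in the field sort form a set closed under $\delta$. If $X$ is an $\cL_\delta(A)$-definable subset of a product of sorts of $\cM$, then $\overline X$ is $\cL(A)$-definable. In particular, $T_\delta^*$ has $\cL$-open core.
\end{theorem}

\begin{proof}
Passing to an elementary extension, we may assume that $\cM=\bU$ and that $A$ is small. Let $\sigma$ be an $\cL$-automorphism fixing $A$ pointwise, so that $\sigma$ respects $\delta$ on $A$. Let $a\in X$ and let $U$ be a neighbourhood of $\sigma(a)$. Take $\tau$ as in Lemma \ref{lem:perturb}. It fixes the parameters of $X$, so $\tau(a)\in X\cap U$ by Proposition \ref{prop:types}. This shows that $\sigma(X)\subseteq\overline X$. As $\sigma$ is continuous, $\sigma(\overline X)\subseteq\overline X$.

By homogeneity, whether a point lies in $\overline X$ therefore depends only on its $\cL$-type over $A$. Since $\overline X$ is $\cL_\delta$-definable, it is $\cL(A)$-definable by Lemma \ref{lem:compact}.

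For the last assertion, apply this to the complement of an $\cL_\delta$-definable open set, with $A$ consisting of its parameters and their iterated derivatives.
\end{proof}

\begin{corollary}\label{cor:examples}
For each theory $T$ in Examples \ref{examples}, $T_\delta^*$ has $\cL$-open core. \qed
\end{corollary}

\subsection{Imaginaries}\label{sec:EI}

The idea of deducing elimination of imaginaries from the open core is due to M. Tressl (see \cite[Section 3.3]{CP}). In place of the induction on dimension used in \cite{CP}, we use the classical decomposition of a constructible set by iterated frontiers, as in \cite{DM}.

Let $\G$ be a collection of sorts of $\cL^{\mathrm{eq}}$, and let $\cL^\G$ and $\cL_\delta^\G$ be the corresponding expansions of $\cL$ and $\cL_\delta$. A \emph{code} for a definable set is a finite tuple which is fixed by exactly those automorphisms that fix the set.

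\begin{theorem}\label{thm:EI}
If $T$ eliminates imaginaries in $\cL^\G$, then $T_\delta^*$ eliminates imaginaries in $\cL_\delta^\G$.
\end{theorem}

\begin{proof}
The new sorts are $\emptyset$-definable quotients of products of the old ones. So it suffices to code an $\cL_\delta$-definable set $X\subseteq K^n\times V$, where $V$ is a product of auxiliary sorts. Let $A$ consist of the parameters of $X$ and their iterated derivatives. By homogeneity and Proposition \ref{prop:types}, whether $(a,e)\in X$ depends only on the $\cL$-type of $((\delta^j(a))_{j\geqslant0},e)$ over $A$. By Lemma \ref{lem:compact}, there are $m$ and an $\cL$-definable set $Y$ such that $X=\nabla^{-1}(Y)$, where $\nabla(a,e)\coloneqq(\bd^m(a),e)$. By condition \ref{condA}, $Y$ is a Boolean combination of open sets $O_1,\ldots,O_k$.

Let $J$ be the image of $\nabla$, and define
\[
X_0\coloneqq\nabla(X)=Y\cap J,\qquad X_{i+1}\coloneqq(\overline{X_i}\cap J)\setminus X_i.
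\]
Then $X_i=(\overline{X_i}\cap J)\setminus X_{i+1}$ and $\overline{X_{i+1}}\subseteq\overline{X_i}$, whence $X_{i+2}\subseteq X_i$. So $X_i$ is contained in $Y$ for even $i$, and disjoint from $Y$ for odd $i$.

Let $p\in X_{i+1}$. The intersection of those $O_j$ which contain $p$ is a neighbourhood of $p$, so it contains some $q\in X_i$. Exactly one of $p$ and $q$ is in $Y$, so $q$ lies in strictly more of the $O_j$ than $p$ does. By induction, each point of $X_i$ lies in at most $k-i$ of the $O_j$. Hence $X_{k+1}=\emptyset$.

It follows that an $\cL_\delta$-automorphism fixes $X$ if and only if it fixes each of the sets $\overline{X_0},\ldots,\overline{X_k}$. These are $\cL$-definable by Theorem \ref{thm:opencore}, so they have codes in the sorts of $\cL^\G$. The concatenation of these codes is a code for $X$.
\end{proof}

\end{document}
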